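# Complete Type-checking of Liveness for Collaborative Processes, without Lock-freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a session typing system in which a process is typable if and only if it answers every request in every fair execution. Debois, Hildebrandt, Slaats and Yoshida proved one direction of this for their system, assuming lock-freedom. Our theorem needs no such assumption, and it covers delegation, session creation and nested loops. Each thread is checked separately against a *plan*: a global type that lists a single interleaving and records which threads know of each pending request. For processes that create no sessions, finite plans characterise liveness with data abstracted away. Such derivations can be checked in polynomial time, and their existence is PSPACE-complete. We prove that completeness is impossible with per-channel interfaces alone, and impossible with finite derivations once sessions can be created. Finally, we refute a conjecture of the above authors on loop invariants and prove a corrected version.

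## 1. Introduction

A session type prescribes the order in which the two ends of a channel exchange messages, and session typing ensures that processes keep to that order [2, 3, 4]. Debois, Hildebrandt, Slaats and Yoshida [1] added *responses* to these types: a label may be annotated with other labels that have to be selected later. Their main theorem says that a process which is typable in their system, and is also lock-free, answers all such requests in every fair execution. This property is called *liveness*.

The theorem leaves two gaps. Lock-freedom has to be established by other means, although a lock may have no bearing on the requests. Moreover, many live processes are rejected, because a thread cannot pass a request on to a partner.

As an example, take a shop that accepts a checkout $\mathsf{CO}$ on a session $k$, whose type requests that an invoice $\mathsf{SI}$ be sent later. The shop then signals a courier on a session $c$:

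$$\mathit{Shop}=k?\{\mathsf{CO}.\,c^+!\mathsf{go}.\mathbf 0\}.$$

Here are three couriers, which send invoices on a session $h$:

$$C_1=c^-?\{\mathsf{go}.\,h!\mathsf{SI}.\mathbf 0\},\qquad C_2=h!\mathsf{SI}.\,c^-?\{\mathsf{go}.\mathbf 0\},\qquad C_3=\mathrm{rec}\,X.\,h!\mathsf{SI}.X[h,c^-].$$

The process $\mathit{Shop}\mid C_1$ is live, because the checkout causes the invoice. The process $\mathit{Shop}\mid C_2$ is not: its execution $\mathsf{CO},\mathsf{SI},\mathsf{go}$ looks correct, but the first two actions can be exchanged. The process $\mathit{Shop}\mid C_3$ is live, even though the shop waits on $c$ forever, because there is always another invoice. The system of [1] rejects all three.

The couriers $C_1$ and $C_3$ show the only two ways of being live. A request is answered in all reorderings of an execution exactly when some response depends causally on it, or responses occur infinitely often. Both conditions can be read off a single interleaving, and our typing system is built on this fact.

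Our contributions are the following.

- We prove that **a process is live if and only if it is typable** (Theorem 5.5), with no assumption of lock-freedom. The calculus extends that of [1] with delegation and session creation, and drops its restrictions on loops. A request may allow a choice of responses, or demand one on its own session. Plans may be infinite in this theorem.
- For processes that create no sessions, we prove that finite plans are sound and complete once data are abstracted away. Derivations can be checked in polynomial time, and typability is PSPACE-complete (Theorem 6.3).
- We show that the costs are unavoidable (Section 7). No system that composes threads through per-channel interfaces, as [1] does, is sound and complete. Plans must sometimes be exponentially large. With session creation, no system with finite derivations is sound and complete.
- We refute the conjecture of [1] about the greatest loop invariant, and determine that invariant. This gives polynomial-time inference of invariants for the system of [1] (Theorem 8.2).

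*Related work.* Global types come from multiparty session types [5]. The closest completeness results concern the progress of every participant. Van Glabbeek, Höfner and Horne [6] proved that global types are complete for lock-freedom under justness. Pischke and Yoshida [7] synthesise a global type from any safe and live typing context by following one fair schedule. Our canonical plan uses that idea, and Castro-Perez, Ferreira and Jongmans [8] already check each process directly against a global transition system, as we do. Progress, however, is invariant under the exchange of independent actions. As $C_2$ shows, request-response liveness is not. The main new ingredient here is a form of obligation that makes one schedule suffice nevertheless. The calculi of [6, 7] have a fixed set of participants and no delegation; on the other hand, [6] allows races, which we do not. Barbanera and Dezani-Ciancaglini [9] give a sound system for the lock-freedom of a subset of the participants.

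Reasoning from representative interleavings goes back to Katz and Peled [10] and to Peled and Pnueli [11], and our causal order is Lamport's [12]. Scalas and Yoshida [13] model-check all interleavings of a typing context. Checking progress in that setting is PSPACE-complete [14], whereas our hardness result holds for processes already known to be lock-free. Type systems complete for $\omega$-regular properties exist for sequential programs [15, 16]. Systems with delegation have been given for lock-freedom [17] and fair termination [18]; they are sound but not complete.

*Overview.* Section 2 introduces processes and types, and Section 3 their semantics. Section 4 presents the typing system and subject reduction. Section 5 proves soundness and completeness. Section 6 treats finite plans, Section 7 the lower bounds, and Section 8 the conjecture. Section 9 concludes.

## 2. Process Terms and Session Types with Responses

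A session $c$ has two *endpoints* $c^+$ and $c^-$. We let $k,h$ range over endpoints and write $\bar k$ for the opposite end of $k$. We let $z$ range over endpoint variables, $u$ over endpoints and endpoint variables, $l$ over labels, and $e$ over data expressions.

$$\begin{aligned}
P,Q::={}& u!\langle e\rangle.P\ \mid\ u?(x).P\ \mid\ u!l.P\ \mid\ u?\{l_i.P_i\}_{i\in I}\ \mid\ \mathbf 0\ \mid\ (P\mid Q)\ \mid\ \mathsf{if}\ e\ \mathsf{then}\ P\ \mathsf{else}\ Q\\
\mid{}\ & \mathrm{rec}\,X(\tilde z{=}\tilde u).P\ \mid\ \mathrm{rec}^{e}X(i,\tilde z{=}\tilde u).P;Q\ \mid\ X[\tilde u]\\
\mid{}\ & u!\langle\!\langle u'\rangle\!\rangle.P\ \mid\ u?(\!(z)\!).P\ \mid\ (\nu c)P
\end{aligned}$$

The first two lines give the constructs of [1], with endpoint parameters added to recursion. The *bounded loop* $\mathrm{rec}^eX(\ldots).P;Q$ runs its body $P$ at most $e$ times and continues as $Q$ when its counter reaches $0$. Here $X$ is bound in $P$ only. The last line adds delegation and session creation. Bound process variables are distinct, and we omit parameters that are passed on unchanged.

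Evaluation $e\Downarrow v$ is a total relation. To keep sorts out of the way, a test counts as false unless its value is $\mathsf{true}$, and a bound that is not a natural number counts as $0$.

Types are contractive and equi-recursive, with finite nonempty index sets:

$$S,T::=\&\{l_i[L_i].T_i\}_{i\in I}\ \mid\ \oplus\{l_i[L_i].T_i\}_{i\in I}\ \mid\ {!}.T\ \mid\ {?}.T\ \mid\ {!}\langle S\rangle.T\ \mid\ {?}\langle S\rangle.T\ \mid\ \mu t.T\ \mid\ t\ \mid\ \mathsf{end}.$$

Each annotation $L_i$ is a finite set of *goals*. A goal $R$ is a finite set of items $l$ or $\mathsf{here}.l$. Selecting $l_i$ on a session $c$ *requests* the goals in $L_i$, with $\mathsf{here}$ replaced by $c$. Selecting $l$ on a session $c$ *meets* $R$ if $l\in R$ or $c.l\in R$. The responses of [1] are the goals $\{l\}$, which we write simply as $l$.

Duality is the usual coinductive relation. Outputs match inputs, delegated types agree, and the labels of a selection are among those of the matching branch. The annotations at the two ends may differ.

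An environment $\Delta$ assigns types to endpoints and endpoint variables. It is *balanced* if $\Delta(k)$ and $\Delta(\bar k)$ are dual whenever both are defined. The *standard* judgement $\vdash_{\mathsf{std}}P\triangleright\Delta$ has the usual linear rules.

- A prefix on $u$ consumes the first action of $\Delta(u)$. A selection picks one label of the type, and a branch offers all of them.
- Delegating $u'$ at type ${!}\langle S\rangle.T$ removes $u':S$ from the environment. Receiving an endpoint adds $z:S$.
- Both arms of a conditional have the same environment. Parallel composition splits the environment into disjoint parts. The process $\mathbf 0$ requires all types to be $\mathsf{end}$. Restriction adds two endpoints of dual types.
- At a recursion, $\tilde u$ lists the whole environment, and the scope is typed with $\tilde z$ in place of $\tilde u$. At a call $X[\tilde u]$, the arguments again list the whole environment and have the types of the parameters.

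From now on, a *process* is a closed term with a standard derivation in a balanced environment $\Delta$. An endpoint $k\in\operatorname{dom}\Delta$ is *external* if $\bar k\notin\operatorname{dom}\Delta$. All other endpoints, including those created later, are *internal*. External endpoints carry only data and labels, but may themselves be delegated between threads.

A process is *static* if it contains no $\nu$. It is *basic* if it and its types belong to the language of [1]. There, the body of a bounded loop contains no $\mathbf 0$, no parallel composition, no recursion, and no process variable other than the loop's own.

## 3. Semantics

A *thread* is a process that *owns* the endpoints of its environment. Two rewritings at the top of a thread are silent: unfolding a general recursion, and discarding a parallel component that owns no endpoint and contains no $\nu$ (the right one, if both qualify). We identify a thread with the result of applying these exhaustively. If this does not terminate, as for $\mathrm{rec}\,X.X$, we treat the thread like $\mathbf 0$.

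Threads take the following *steps*, each with an *outcome*. The run-time form $\mathrm{loop}^nX$ is a bounded loop with counter $n$. Environments and parameters are updated in the evident way.

| Thread | Outcome | Continuation |
|---|---|---|
| $k!\langle e\rangle.P$ | $v$, where $e\Downarrow v$ | $P$ |
| $k?(x).P$ | any $v$ | $P\{v/x\}$ |
| $k!l.P$ | $l$ | $P$ |
| $k?\{l_i.P_i\}_{i\in I}$ | any $l_i$ | $P_i$ |
| $k!\langle\langle h\rangle\rangle.P$ | $h$ | $P$ |
| $k?((z)).P$ | any $h$ it does not own | $P\{h/z\}$ |
| conditional | a value of the test | the chosen arm |
| $\mathrm{rec}^eX$ | $\mathsf{enter}(X,n)$, where $e\Downarrow n$ | $\mathrm{loop}^nX$ |
| $\mathrm{loop}^{n+1}X$ | $\mathsf{again}(X)$ | the body, with $i=n$ and $\mathrm{loop}^nX$ for $X$ |
| $\mathrm{loop}^0X$ | $\mathsf{exit}$ | the loop's continuation |
| $P\mid Q$ | $\mathsf{fork}$ | $P$ and $Q$ |
| $(\nu c)P$ | $\mathsf{new}$ | $P$, with $c$ fresh |
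| $\mathbf 0$ | $\mathsf{stop}$ | none |

The first six forms are *prefixes* on $k$. We write $\operatorname{req}(P,m)$ for the goals that the step of $P$ with outcome $m$ requests according to the environment of $P$.

A *role* is a word over $\{0,1\}$, and a *network* is a finite map from roles to threads. A process $P$ starts as the network $\{\varepsilon\mapsto P\}$. There are three kinds of *moves*.

- A local move $p$. Its participant $p$ is *ready* if its thread is not a prefix.
- An external move $p{:}k$, for external $k$. Its participant $p$ is ready if its thread is a prefix on $k$.
- An internal move $p\xrightarrow{k}q$, for internal $k$ and $p\neq q$. Here $p$ is ready if its thread is an output on $k$, and $q$ is ready if its thread is an input on $\bar k$.

In each case $p$ is the *leader*. A move is *enabled* if all its participants are ready, and its outcomes are then those of the leader's steps.

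An *event* $a$ is a move together with an outcome. Its participants $\operatorname{part}(a)$ take the step with that outcome, and the event requests the goals that either of them requests. The continuations are placed at the *heirs* $\operatorname{heir}(a)$:

- for $\mathsf{fork}$ by $p$, the heirs are $p0$ and $p1$;
- for $\mathsf{new}$ by $p$, the heir is $p0$, and the new session receives the reserved name $c_p$;
- for $\mathsf{stop}$ there are none;
- otherwise the heirs are the participants.

Thus a role that disappears never returns, and the choice of names does not depend on scheduling.

Standard subject reduction [3, 4] gives the following fact. Indeed, an event can only advance an external type or a dual pair of types, move an endpoint, split or discard an environment, or add a fresh dual pair.

**Fact 3.1.** In a reachable network the environments of the threads are disjoint, and their union is balanced. So each endpoint has at most one owner. If two threads are prefixes on $k$ and $\bar k$, then one is an output and the other is an input accepting all its outcomes.

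We also need a data-free form of a process. The *skeleton* $P^\star$ is obtained by replacing every expression by $\star$, which evaluates to every value. A loop with bound $\star$ has the single outcome $\mathsf{enter}(X,\star)$. It becomes $\mathrm{loop}^\star X$, which may do either $\mathsf{again}(X)$, keeping the counter $\star$, or $\mathsf{exit}$. Skeletons count as processes in everything that follows.

**Definition 3.2 (Liveness).** A *run* is a finite or infinite sequence of consecutive events. It is

- *fair* if every move enabled at some point is performed then or later;
- *admissible* if every role that does $\mathsf{again}(X)$ infinitely often also enters $X$ infinitely often;
- *maximal* if it is fair and admissible.

A process is *live* if, in every maximal run, every requested goal is met by a strictly later event. It is *lock-free* if in no maximal run does a role remain present forever, or until the end, without taking part in another event.

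Admissibility matters only for skeletons. In other processes it is automatic, since $\mathsf{again}(X)$ decreases a counter that only $\mathsf{enter}$ resets.

**Lemma 3.3.** Let $P$ be basic, with functional evaluation and well-sorted tests and bounds. Erasing the local events from the maximal runs of $P$ gives exactly the maximal transition sequences of [1].

*Proof.* The semantics of [1] has no local steps. Its rules look through conditionals, loops and parallel compositions to a prefix. Our local steps are deterministic here and involve one thread each, so they reach the same prefixes.

The side conditions of [1] let a prefix on $k$ fire alone just when $\bar k$ does not occur free. This says that $k$ is external: by balance, the other end of an unfinished internal session has a type other than $\mathsf{end}$, and so occurs free.

Hence erasing local events from a run gives a transition sequence. Conversely, a transition sequence becomes a run if we insert before each communication the local steps leading to it, and dovetail all other local steps. On both sides, fairness says that an enabled communication is eventually performed. ∎

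As in the proof of the main theorem of [1], we read the requests of a synchronisation from the session on which it takes place. The two notions of liveness then agree.

## 4. Typing System for Liveness

A plan is a branching schedule with two annotations. The first says which threads are blocked. The second lists *obligations* $(R,K)$, meaning that the goal $R$ has been requested and the roles in $K$ know of it. Knowledge spreads through events as follows:

$$K\cdot a=\begin{cases}(K\setminus\operatorname{part}(a))\cup\operatorname{heir}(a)&\text{if }K\cap\operatorname{part}(a)\neq\emptyset,\\ K&\text{otherwise.}\end{cases}$$

**Definition 4.1 (Plan).** A *plan* is a rooted graph in which each node $g$ has

- a finite set of roles, which is $\{\varepsilon\}$ at the root;
- a partial map $W_g$ from these roles to internal endpoints, whose image contains no pair $k,\bar k$;
- a finite set $O_g$ of obligations $(R,K)$, where $K$ is a set of roles of $g$.

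The roles in $\operatorname{dom}W_g$ *wait* at $g$, and the goals in $O_g$ are *pending* at $g$.

A node either *halts*, and then has no outgoing edges, or it has a move $\mu_g$ among its roles and a set $M_g$ of outcomes. For each $m\in M_g$ there is one edge, labelled by the event $(\mu_g,m)$ and a set $L_{g,m}$ of goals. Its target is written $g\cdot m$. The roles of $g\cdot m$ are those of $g$, with the participants of the event replaced by its heirs.

A path is *admissible* if its sequence of events is.

**Definition 4.2 (Valid plan).** A plan is *valid* if it satisfies three conditions.

**(V1) Propagation.** Consider an edge from $g$ to $g'=g\cdot m$ with event $a$.

- For each $R\in L_{g,m}$, there is $(R,K')\in O_{g'}$ with $K'\subseteq\operatorname{heir}(a)$.
- For each $(R,K)\in O_g$, either $a$ *discharges* it, meaning that $a$ meets $R$ and $K\cap\operatorname{part}(a)\neq\emptyset$, or there is $(R,K')\in O_{g'}$ with $K'\subseteq K\cdot a$.

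**(V2) Scheduling.** At a halting node every role waits. On an admissible infinite path, a role that from some point on is present but takes part in no move is, from some point on, always waiting.

**(V3) Response.** At a halting node nothing is pending. On an admissible infinite path, a goal that is pending from some point on is met infinitely often.

Note the asymmetry. Only a role that knows of a request can discharge it, but any role may supply the recurring responses in (V3). The latter condition generalises the recursion rule of [1], in which the order of request and response within a loop is irrelevant.

The judgement $p\vdash P\triangleright g$ says that the thread $P$, in role $p$, conforms to the node $g$. We write $P\xrightarrow{m}(P_r)_r$ for a step of $P$ whose continuations $P_r$ are placed at roles $r$. There are three rules.

$$\text{[Skip]}\quad\frac{\forall m\in M_g:\quad p\vdash P\triangleright g\cdot m}{p\vdash P\triangleright g}$$

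This rule applies if $p$ takes no part in $\mu_g$. It also applies, without premises, if $g$ halts.

$$\text{[Lead]}\quad\frac{\forall\,P\xrightarrow{m}(P_r)_r:\quad m\in M_g,\quad\operatorname{req}(P,m)\subseteq L_{g,m},\quad\forall r.\ r\vdash P_r\triangleright g\cdot m}{p\vdash P\triangleright g}$$

This rule applies if $p$ leads $\mu_g$ and $P$ is ready for it.

$$\text{[Follow]}\quad\frac{\forall\,P\xrightarrow{m}P'\text{ with }m\in M_g:\quad\operatorname{req}(P,m)\subseteq L_{g,m},\quad p\vdash P'\triangleright g\cdot m}{p\vdash P\triangleright g}$$

This rule applies if $p$ is the receiver of an internal move $\mu_g$ and $P$ is ready for it.

All three rules have one further side condition:

> [Wait] If $p\in\operatorname{dom}W_g$, then $P$ is a prefix on $W_g(p)$.

Each rule inspects a single thread. For instance, [Lead] derives $p\vdash P\mid Q\triangleright g$ from the separate premises $p0\vdash P\triangleright g\cdot\mathsf{fork}$ and $p1\vdash Q\triangleright g\cdot\mathsf{fork}$.

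**Definition 4.3.** A *derivation* is a set of judgements, each of which follows by a rule from premises in the set. A process $P$ is *typable* if $\varepsilon\vdash P\triangleright g_0$ is derivable for the root $g_0$ of some valid plan. A network $N$ *conforms* to $g$ if it has the roles of $g$ and $p\vdash N(p)\triangleright g$ is derivable for each of them.

**Lemma 4.4 (Subject reduction).** Let $N$ be reachable and conform to a non-halting node $g$. Then $\mu_g$ is enabled in $N$. Each of its outcomes $m$ lies in $M_g$, requests only goals in $L_{g,m}$, and leads to a network that conforms to $g\cdot m$.

*Proof.* The participants are typed by [Lead] and [Follow], so they are ready. An outcome $m$ is an outcome of the leader, so $m\in M_g$ by [Lead]. The receiver, if there is one, accepts $m$ by Fact 3.1. The premises of these two rules bound the requests and type the heirs. The premises of [Skip] type all other threads. ∎

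**Example 4.5.** Write $s$ and $t$ for the two roles created by the initial fork. A plan for $\mathit{Shop}\mid C_3$ performs the fork and the checkout, and then loops on $t{:}h$ with outcome $\mathsf{SI}$. In the loop, $s$ waits on $c^+$ and the obligation is $(\mathsf{SI},\{s\})$. It is never discharged, but (V3) holds.

For $\mathit{Shop}\mid C_2$, an invoice scheduled directly after the checkout does not discharge the obligation either. This time it is still pending when the plan halts, so (V3) fails.

**Example 4.6 (Delegating a response).** Let the shop hand the customer over to the courier:

$$k?\{\mathsf{CO}.\,c^+!\langle\!\langle k\rangle\!\rangle.\mathbf 0\}\ \mid\ c^-?(\!(z)\!).\,\mathrm{rec}^eY(i).\,z!\mathsf{DI}.Y;\ z!\mathsf{SI}.\mathbf 0 .$$

Here $k:\&\{\mathsf{CO}[\mathsf{SI}].\mu t.{\oplus}\{\mathsf{DI}.t,\mathsf{SI}.\mathsf{end}\}\}$. A plan performs the fork, the checkout, the delegation and the shop's $\mathsf{stop}$, and then follows the courier's loop. The obligation is $(\mathsf{SI},\{s\})$ before the delegation and $(\mathsf{SI},\{t\})$ after it, so the invoice discharges it. The only infinite paths repeat $\mathsf{again}(Y)$ without re-entering the loop, and are inadmissible.

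If two threads instead passed $k$ back and forth forever, (V3) would fail. This answers the question in [1] of how responsibility can be delegated between threads without being deferred forever.

**Example 4.7.** A pipeline of $n$ threads $\mathrm{rec}\,X.\,c_{j-1}^-?(x).\,c_j^+!\langle x\rangle.X$ has at least $2^n$ reachable networks. It has a plan with $O(n)$ nodes, which moves one value through the whole pipeline and then repeats.

## 5. Liveness

We now prove that typability and liveness coincide.

1. In Subsection 5.1 we show that in a live process every request has a causal response or infinitely many responses.
2. In Subsection 5.2 we show that every maximal run of a typable process can be rearranged into a path of its plan.
3. In Subsection 5.3 we construct a plan for an arbitrary process.
4. In Subsection 5.4 we combine these results.

### 5.1. Independence and causality

**Lemma 5.1.** The following hold for runs from a reachable network.

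1. A role takes part in at most one enabled move. An enabled move stays enabled until it is performed.
2. Suppose $a$ is immediately followed by $b$ and $\operatorname{heir}(a)\cap\operatorname{part}(b)=\emptyset$. Then $a$ and $b$ can be exchanged without changing the resulting network, or the goals that each requests and meets.
3. A tail of a maximal run is maximal. So is any run obtained from a maximal run by finitely many such exchanges.

*Proof.* (1) The outermost construct of a thread determines the kind of move. In an internal move, the partner is the unique owner of the opposite endpoint. So events with other moves leave the participants untouched.

(2) A participant of $a$ either is an heir of $a$ or disappears. So the participants of $b$ are present before $a$ and take no part in it. The two events therefore act on disjoint parts of the network, and new names depend only on the acting role.

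(3) The claim for tails is immediate. Exchanges affect only a finite prefix, so they preserve admissibility. By (1), a move enabled within the rearranged prefix is either performed there or still enabled at its end. From that point on the run is unchanged, and hence fair. ∎

In a sequence of events, let $\prec$ be the least transitive relation such that $a\prec b$ whenever $a$ is earlier than $b$ and $\operatorname{heir}(a)\cap\operatorname{part}(b)\neq\emptyset$.

The *cone* of $a$, at a point after $a$, is the set of present roles that are heirs of $a$ or of some event $b\succ a$ before that point. It starts as $\operatorname{heir}(a)$. The definitions give:

> $(*)$ If $K$ is the cone of $a$ just before an event $b$, then $a\prec b$ if and only if $K\cap\operatorname{part}(b)\neq\emptyset$. The cone just after $b$ is $K\cdot b$.

**Lemma 5.2.** Let $P$ be live, and let an event $a$ of a maximal run request $R$. Then $R$ is met by some event $b\succ a$, or it is met infinitely often.

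*Proof.* Suppose neither holds. Take a finite prefix of the run that contains $a$ and all events meeting $R$. Let $U$ consist of $a$ and the events $b\succ a$ in this prefix.

If $b\in U$ is earlier than an event $b'\notin U$ of the prefix, then no heir of $b$ takes part in $b'$, since otherwise $a\prec b'$. So by exchanges we can move $U$ to the end of the prefix, keeping its internal order. The new run is maximal by Lemma 5.1.

In the new run, the events after $a$ are those of $U\setminus\{a\}$ and those outside the prefix. None of them meets $R$, which contradicts liveness. ∎

### 5.2. Rescheduling

**Lemma 5.3.** Suppose $\varepsilon\vdash P\triangleright g_0$, where $g_0$ is the root of a plan satisfying (V2). Let $\rho$ be a maximal run of $P$. Then there is a path $\pi$ from $g_0$, either ending in a halting node or infinite and admissible, such that:

1. $\pi$ contains exactly the events of $\rho$, each once;
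2. the goals requested by an event belong to the set $L_{g,m}$ on its edge;
3. if $a\prec b$ in $\pi$, then $a$ precedes $b$ in $\rho$.

*Proof.* We construct events $a_1,a_2,\ldots$, nodes $g_j$, networks $N_j$ and runs $\rho_j$, with the following invariant. The network $N_j$ conforms to $g_j$. The run $\rho_j$ is $\rho$ with $a_1,\ldots,a_j$ deleted, and is a maximal run from $N_j$.

Start with $\rho_0=\rho$, and stop if $g_j$ halts. Otherwise $\mu_{g_j}$ is enabled in $N_j$ by Lemma 4.4, so it is performed in $\rho_j$. Let $a_{j+1}$ be the first event of $\rho_j$ with this move.

By Lemma 5.1(1), no earlier event of $\rho_j$ shares a participant with $a_{j+1}$. The heirs of an event are its participants or new roles, and the participants of $a_{j+1}$ are present in $N_j$. So no heir of an earlier event takes part in $a_{j+1}$, and we can move $a_{j+1}$ to the front. Let $\rho_{j+1}$ be the rest of the run, and let $g_{j+1}$ be the target of the edge labelled $a_{j+1}$. Lemmas 4.4 and 5.1 give the invariant and claim (2).

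No heir of $a_{j+1}$ takes part in an event that it overtakes, since its new roles do not exist before it. So whenever $a$ is earlier than $b$ in $\pi$ and $\operatorname{heir}(a)\cap\operatorname{part}(b)\ne\emptyset$, the same order holds in $\rho$. Claim (3) follows by transitivity.

The events of a given role in $\pi$ form an initial segment of its events in $\rho$. If there are infinitely many, they are all of them. Hence $\pi$ is admissible.

It remains to prove (1). Suppose some event of $\rho$ is never chosen, and let $b$ be the first such event. For all large $j$, or for the last $j$ if $\pi$ is finite, $b$ is the first event of $\rho_j$. Its move is then enabled in $N_j$. Its participants take no part in $\mu_{g_j}$, since otherwise $b$ would be $a_{j+1}$.

By (V2), all participants of $b$ wait at $g_j$ for some such $j$. By [Wait], each is a prefix on the internal endpoint assigned to it by $W_{g_j}$. So $b$ is an internal communication between endpoints $k$ and $\bar k$, both in the image of $W_{g_j}$. This contradicts Definition 4.1. ∎

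### 5.3. The canonical plan

A node of the *canonical plan* of $P$ consists of a network $N$, a queue listing its roles, and a table. The table is a finite partial map from pairs $(R,p)$ to sets of roles. The root consists of $\{\varepsilon\mapsto P\}$, the queue $\varepsilon$ and the empty table. We keep only the nodes reachable from the root.

A role waits if it takes part in no enabled move. Its thread is then a prefix on an internal endpoint, which we take as $W_g(p)$. By Fact 3.1, the image of $W_g$ contains no pair $k,\bar k$. The obligations are the pairs $(R,K)$ such that the table has an entry $(R,p)\mapsto K$.

The node halts if no move is enabled. Otherwise $\mu_g$ is the enabled move of the first role in the queue that has one. The set $M_g$ consists of its outcomes in $N$, and $L_{g,m}$ is the set of goals actually requested. Along an edge with event $a$ we do the following, in order.

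1. Perform $a$. Remove its participants from the queue and append its heirs.
2. Delete each table entry whose obligation $a$ discharges. In each other entry, replace $K$ by $K\cdot a$.
3. For each goal $R$ requested by $a$, set $(R,p)\mapsto\operatorname{heir}(a)$, where $p$ is the leader of $a$. This overwrites any earlier entry for $(R,p)$.

Overwriting keeps the table small, which matters in Section 6.

**Lemma 5.4.** The canonical plan satisfies (V1) and (V2), and $\varepsilon\vdash P\triangleright g_0$ holds at its root. If $P$ is live, it also satisfies (V3).

*Proof.* The judgements $p\vdash N(p)\triangleright g$, for all nodes $g$ with network $N$ and all roles $p$ of $N$, form a derivation by construction.

Every path from the root is a run, and if it is infinite or halts then it is fair. Indeed, while an enabled move is not chosen, each step removes a queue entry in front of its participants and adds none in front of them. So the halting paths and the admissible infinite paths from the root are maximal runs. Since all nodes are reachable, it suffices to check (V2) and (V3) on these paths.

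For (V2), every role waits at a halting node by definition. A role that stays present and takes part in no further event has no enabled move from then on, by fairness. So it waits from then on.

By $(*)$ and induction along a path from the root, the table satisfies this invariant:

> Each entry $(R,p)\mapsto K$ stems from an earlier event $a_0$ that has leader $p$ and requests $R$. The set $K$ is the current cone of $a_0$, and no event $b\succ a_0$ has yet met $R$.

For (V1), only overwriting needs an argument. Suppose $a$ overwrites an entry that was $(R,p)\mapsto K$ before $a$. A requesting event is a selection, so $p$ is an heir of $a_0$. Since $p$ is still present, $p\in K$. Since $p\in\operatorname{part}(a)$, we get $\operatorname{heir}(a)\subseteq K\cdot a$, as required.

Now let $P$ be live, and suppose that (V3) fails on a path from the root. The goal $R$ concerned is met only finitely often on this path, and it is pending at some node after which it is never met. By the invariant, some event $a_0$ requests $R$ and no event $b\succ a_0$ on the whole path meets $R$. This contradicts Lemma 5.2. ∎

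### 5.4. Soundness and completeness

**Theorem 5.5.** A process is live if and only if it is typable.

*Proof.* A live process is typable by Lemma 5.4.

Conversely, let $P$ be typable. Let $\rho$ be a maximal run, and let an event $a$ of $\rho$ request $R$. Take the path $\pi$ of Lemma 5.3. By (V1), the node following $a$ on $\pi$ has an obligation $(R,K)$ with $K\subseteq\operatorname{heir}(a)$.

Follow this obligation along $\pi$ using (V1). The map $K\mapsto K\cdot b$ is monotone, so by $(*)$ the obligation's set of roles stays within the cone of $a$. There are two cases.

If some event $b$ discharges the obligation, then $b$ meets $R$, and $a\prec b$ by $(*)$. By Lemma 5.3(3), $b$ is later than $a$ in $\rho$.

Otherwise $R$ is pending at all later nodes. By (V3), $\pi$ is infinite and meets $R$ infinitely often. Then so does $\rho$, and in particular $\rho$ meets $R$ after $a$. ∎

In the setting of Lemma 3.3, every lock-free process typable in [1] is live by the main theorem there, and hence typable here. The inclusion is strict: $\mathit{Shop}\mid C_1$ is typable only here, and $\mathit{Shop}\mid C_3$ is typable here without even being lock-free.

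When lock-freedom is wanted, plans characterise it as well.

**Corollary 5.6.** A process is live and lock-free if and only if it is typable with a valid plan in which halting nodes have no roles, and no role stays present without taking part in further moves on an admissible infinite path.

*Proof.* By Lemma 5.3, each maximal run has the same events as a halting or admissible infinite path of the plan. Conversely, each such path from the root of the canonical plan is a maximal run. Whether a role remains present after a last event of its own depends only on which events occur. ∎

## 6. Finite Plans

Like the system of [1], finite plans will ignore the meaning of expressions. We first check that the skeleton loses nothing else.

**Lemma 6.1.** Let $P$ be static. If $P^\star$ is live, then every process with skeleton $P^\star$ is live, under every evaluation relation. The converse holds if no body of a bounded loop contains a parallel composition, and in particular for basic processes.

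*Proof.* Erasing data and counters turns a maximal run of such a process into a maximal run of $P^\star$, with the same selections and requests. This proves the first claim.

For the converse, replace each $\star$ by an ordinary expression that evaluates to every value, and take a maximal run of $P^\star$. For each event $\mathsf{enter}(X,\star)$ of a role $p$, count the events $\mathsf{again}(X)$ of $p$ before $p$ next enters $X$. This number $n$ is finite by admissibility. Replace the event by $\mathsf{enter}(X,n)$.

Since the body contains no fork, this instance of the loop stays with $p$. So the counter is positive at each $\mathsf{again}(X)$, and is zero at the loop's $\mathsf{exit}$ if there is one. We obtain a maximal run of the ordinary process with the same selections and requests. ∎

A plan is *finite* if it has finitely many nodes and edges, where edges that differ only in a transmitted data value count as one. The *size* of a process includes its types and its standard derivation.

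**Lemma 6.2.** Let $P$ be static, of size $n$. Each node of the canonical plan of $P^\star$ has a description of length polynomial in $n$, from which its edges can be computed in polynomial time.

*Proof.* In a static process, a fork gives at least one endpoint to each side. A thread that owns an endpoint still owns one after any step other than $\mathsf{stop}$, because a communication keeps its own endpoint. Endpoints of stopped threads never reappear. So a run contains fewer than $n$ forks and at most $2n$ roles, each of length less than $n$.

A reachable thread is determined by an occurrence of a subterm of $P^\star$, a flag saying whether a loop at that occurrence has been entered, and the endpoints assigned to the identifiers in its environment. Its types are those at that occurrence in the standard derivation. Data values have no effect on it. The silent rewritings depend only on the occurrence, so they either terminate or cycle within $n$ steps.

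Finally, there are at most $n^2$ goals after replacing $\mathsf{here}$. So the table has at most $2n^3$ entries. ∎

**Theorem 6.3.** Let $P$ be static, of size $n$.

1. $P^\star$ is live if and only if it has a finite derivation against a finite valid plan. Both can then be chosen of size $2^{n^{O(1)}}$.
2. A finite plan and derivation can be checked in time polynomial in their size and $n$. If $P$ is basic, the derivation can be reconstructed from the plan in polynomial time.
3. Deciding whether $P^\star$ is live is PSPACE-complete. It is PSPACE-hard already for lock-free basic processes that use no data and make a single request.

*Proof.* (1) This follows from Theorem 5.5 and Lemmas 5.4 and 6.2.

(2) The rules, (V1), and the conditions at halting nodes are checked locally. The remaining parts of (V2) and (V3) forbid certain admissible closed walks.

- For a role $p$: a walk on which $p$ is present, takes part in no move, and at some node does not wait.
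- For a goal $R$: a walk on which $R$ is always pending and never met.

Such walks are found by the standard algorithm for strong fairness [19]. Restrict the plan to the permitted nodes and edges, and compute its strongly connected components. In a component where a role does $\mathsf{again}(X)$ but never enters $X$, delete those edges, and repeat. No deleted edge lies on an admissible closed walk, and each remaining component with an edge has an admissible closed walk through all its nodes. This takes polynomial time.

For basic $P$, a thread is determined by its occurrence and flag. So there are only polynomially many judgements. The conclusion of a rule determines its premises, and the derivation is found by a graph search from the root.

(3) By Lemma 5.4 and Theorem 5.5, $P^\star$ fails to be live exactly when its canonical plan violates (V3). Guess a path, one node at a time, either to a halting node with an obligation or to a forbidden closed walk. On the walk, remember the starting node and the pairs $(p,X)$ seen with $\mathsf{again}$ and with $\mathsf{enter}$. By Lemma 6.2 this uses polynomial space, and Savitch's theorem gives the upper bound.

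For hardness, take a Boolean circuit $F:\{0,1\}^r\to\{0,1\}^r$ whose gates have at most two inputs. It is PSPACE-hard to decide whether the first bit of some iterate $F^t(0^r)$ is $1$, since $F$ can be the step function of a space-bounded machine. We may assume that every output comes from a gate.

We use one thread per gate, one register thread per bit, and an observer. Each wire is a session of type $\mu t.{\oplus}\{\mathsf{lo}.t,\mathsf{hi}.t\}$ at its source, with the dual type at its target.

A gate loops forever: it branches on its inputs and selects the result on each of its output wires. A register with input wire $w$ and output wires $\vec o$ is

$$\mathrm{rec}\,X.\ \vec o\,!\mathsf{lo}.\ w?\{\mathsf{lo}.X,\ \mathsf{hi}.\,\mathrm{rec}\,Y.\ \vec o\,!\mathsf{hi}.\ w?\{\mathsf{lo}.X,\mathsf{hi}.Y\}\}.$$

The observer reads a wire $w$ from the first register and reports on an external session $f$:

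$$f!\mathsf{go}.\ \mathrm{rec}\,X.\ w?\{\mathsf{lo}.f!\mathsf{no}.X,\ \mathsf{hi}.f!\mathsf{yes}.X\},\qquad f:\oplus\{\mathsf{go}[\mathsf{yes}].\mu t.{\oplus}\{\mathsf{no}.t,\mathsf{yes}.t\}\}.$$

Order the wires so that those leaving registers come first and the inputs of each gate precede its outputs. Let every thread use its wires in this order in each round.

In a maximal run, every wire communicates in every round. Otherwise consider the first omitted pair (round, wire) in lexicographic order. Both its threads complete all their earlier communications, so it becomes enabled, which contradicts fairness. Hence the process is lock-free, and in round $t$ the registers output $F^t(0^r)$. It is therefore live exactly when some iterate has first bit $1$. ∎

## 7. Limits of Complete Typing

Our system differs from that of [1] in using one object shared by all threads. We first show that some non-local ingredient is necessary.

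Call a typing discipline *local* if it accepts a parallel composition of sequential processes exactly when one can attach an *interface* to each endpoint so that:

- each component, with the interfaces of its own endpoints, satisfies a fixed predicate that is invariant under renaming of sessions;
- the two interfaces of each internal session satisfy a fixed compatibility relation.

Interfaces may be arbitrary objects. The system of [1] is local. The next proof is a covering argument in the style of Angluin [20].

**Proposition 7.1.** No local discipline is both sound and complete for liveness, even on terminating, lock-free basic processes.

*Proof.* Let $l,l'$ range over $\{\mathsf{lo},\mathsf{hi}\}$, and put

$$A(a,c,d)=a?\{l.\,c^+!l.\,d^+!l.\mathbf 0\}_l,\qquad B(c,d,f)=c^-?\{l.\,d^-?\{l'.\,f!r_{l,l'}.\mathbf 0\}_{l'}\}_l .$$

Here $r_{l,l'}$ is $\mathsf{ok}$ if $l=l'$, and $\mathsf{bad}$ otherwise. The endpoints $a$ and $f$ are external. The only annotation is in $f:\oplus\{\mathsf{ok}.\mathsf{end},\mathsf{bad}[\mathsf{fix}].\mathsf{end}\}$.

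The process $A(a,c,d)\mid B(c,d,f)$ never selects $\mathsf{bad}$, so it is live. If a local discipline accepts it, then by copying the interfaces it also accepts

$$A(a_1,c_1,d_1)\mid A(a_2,c_2,d_2)\mid B(c_1,d_2,f_1)\mid B(c_2,d_1,f_2).$$

Both processes always run to completion. The second is not live: if $a_1$ and $a_2$ receive different labels, it requests $\mathsf{fix}$, which is never selected. ∎

The exponential bound in Theorem 6.3 cannot be avoided either.

**Proposition 7.2.** There are live, lock-free basic processes with $O(r)$ constructs for which every valid plan that types them has at least $2^{r-1}$ nodes. Unless NP = PSPACE, no sound and complete system for data-free basic processes has derivations of polynomial size that can be checked in polynomial time.

*Proof.* In the reduction of Theorem 6.3(3), let $F$ increment an $r$-bit counter whose first bit is the most significant. Consider the path given by Lemma 5.3 for a maximal run. By (V1), the goal $\mathsf{yes}$ is pending from the event $\mathsf{go}$ until the first event $\mathsf{yes}$. This stretch contains $2^{r-1}$ events $\mathsf{no}$. A repeated node in it would give a closed walk violating (V3); the walk is admissible because there are no bounded loops.

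The second claim holds because such a system would put a PSPACE-hard problem in NP. ∎

Finally, Theorem 6.3 does not extend to session creation.

**Proposition 7.3.** The set of live data-free processes is not recursively enumerable. Hence no system with finite, effectively checkable derivations is sound and complete for them.

*Proof.* We simulate a two-counter machine [21]. A counter serves an endpoint of type

$$T=\mu t.\&\{\mathsf{inc}.t,\ \mathsf{dec}.{\oplus}\{\mathsf{zero}.t,\mathsf{pos}.t\}\}.$$

It is given by the following equations, read as nested recursions, with $c^+:{!}\langle T\rangle.\mathsf{end}$:

$$\begin{aligned}
Z(z)&=z?\{\mathsf{inc}.(\nu c)\big(C(z,c^+)\mid c^-?(\!(y)\!).(Z(y)\mid\mathbf 0)\big),\quad \mathsf{dec}.\,z!\mathsf{zero}.\,Z(z)\},\\
C(z,r)&=z?\{\mathsf{inc}.(\nu c)\big(C(z,c^+)\mid c^-?(\!(y)\!).(C(y,r)\mid\mathbf 0)\big),\quad \mathsf{dec}.\,z!\mathsf{pos}.\,r!\langle\!\langle z\rangle\!\rangle.\mathbf 0\}.
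\end{aligned}$$

The components $\mathbf 0$ next to the calls take the finished endpoint $c^-$. The value of the counter is the number of threads waiting to get $z$ back. An increment adds one such thread, and a successful decrement resumes the most recent one.

One further thread runs the machine's finite control against two copies of $Z$. If the machine halts, this thread selects an external label that requests a label never selected, and continues as $\mathrm{rec}\,X.X$. By fairness, every maximal run carries out the whole computation. So the process is live exactly when the machine does not halt. ∎

## 8. Invariants in the Original Typing System

The system of [1] remains the cheaper one where it applies, but it requires an invariant to be guessed for each recursion. We now remove that guess. All processes in this section are basic.

Its judgement $\Gamma;L\vdash P\triangleright\Delta$ refines a standard derivation by a set $L$ of pending labels. The environment $\Gamma$ gives each process variable $X$ an invariant $I_X$. It also gives each general recursion variable an accumulator $A_X$. The rules treat these as follows.

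- Data prefixes and conditionals pass them on unchanged.
- Selecting or branching on $l$ with annotation $L'$ changes $L$ to $(L\setminus\{l\})\cup L'$, and adds $l$ to every accumulator.
- The process $\mathbf 0$ needs $L=\emptyset$. A parallel composition needs $L=L_1\cup L_2$, where $L_1,L_2$ are pending in its components.
- For $\mathrm{rec}\,X.P$, choose $I_X\supseteq L$, and type $P$ with pending set $I_X$ and $A_X=\emptyset$. A call of $X$ needs $L\subseteq I_X\subseteq A_X$.
- For $\mathrm{rec}^eX(i).P;Q$, choose $I_X\supseteq L$, and type $P$ and $Q$ with pending set $I_X$. A call of $X$ needs $L\subseteq I_X$.

Derivability is preserved when $L$ shrinks [1].

For a map $\eta$ from process variables to sets of labels, define $\mathcal A_\eta$ as follows. Data prefixes are ignored.

$$\begin{aligned}
\mathcal A_\eta(\mathbf 0)&=\emptyset, & \mathcal A_\eta(X)&=\eta(X),\\
\mathcal A_\eta(k!l.P)&=\{l\}\cup\mathcal A_\eta(P), & \mathcal A_\eta(k?\{l_i.P_i\}_i)&=\textstyle\bigcap_i(\{l_i\}\cup\mathcal A_\eta(P_i)),\\
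\mathcal A_\eta(P\mid Q)&=\mathcal A_\eta(P)\cup\mathcal A_\eta(Q), & \mathcal A_\eta(\mathsf{if}\ e\ \mathsf{then}\ P\ \mathsf{else}\ Q)&=\mathcal A_\eta(P)\cap\mathcal A_\eta(Q),\\
\mathcal A_\eta(\mathrm{rec}\,X.P)&=\mathcal A_{\eta[X\mapsto\emptyset]}(P), & \mathcal A_\eta(\mathrm{rec}^eX(i).P;Q)&=\mathcal A_\eta(Q).
\end{aligned}$$

This is monotone in $\eta$. The function $\mathcal A$ of [1] is the case where $\eta$ is constantly empty. The conclusion of [1] conjectures that $\mathcal A(P)$ is the unique maximal invariant with which $\mathrm{rec}\,X.P$ can be typed. This fails for nested recursions.

**Example 8.1.** Consider

$$\mathrm{rec}\,Y.\,k!b.\,k!a.\,\mathrm{rec}\,X.\,k?\{b.X,\ c.Y\},\qquad k:\mu t.{\oplus}\{b.{\oplus}\{a[b].\mu s.\&\{b.s,\ c.t\}\}\}.$$

This process is typable with $I_X=I_Y=\{b\}$. The label $b$ is pending at the binder of $X$, so every typing has $b\in I_X$. But $\mathcal A(k?\{b.X,c.Y\})=\emptyset$.

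The repair is to let a jump to an outer loop contribute that loop's invariant. Let $B_X$ be the subterm that binds $X$, and define

$$I^*_X=\mathcal A_{I^*}(B_X).$$

This is well defined from the outside in, since the right-hand side depends only on the free variables of $B_X$. For an outermost general recursion it gives the conjectured set.

**Theorem 8.2.** Fix a standard derivation of $P\triangleright\Delta$. It refines to a derivation of $\cdot\,;L\vdash P\triangleright\Delta$ if and only if

1. $L\subseteq\mathcal A_{I^*}(P)$, and
2. for each selected or offered label with annotation $L'$ and continuation $P'$, we have $L'\subseteq\mathcal A_{I^*}(P')$.

In that case $I^*$ is a valid choice of invariants, and every valid choice $I$ has $I_X\subseteq I^*_X$ for all $X$. In particular, the greatest invariants can be inferred in polynomial time.

*Proof.* Suppose first that there is a derivation with invariants $I$. We adapt the discharge lemma of [1]. Take a judgement $\Gamma;L'\vdash P'$ in the derivation and a label $l\in L'$. Suppose $l\in\eta(X)$ for every general variable $X$ of $\Gamma$ with $l\in I_X\cap A_X$, and for every bounded variable $X$ of $\Gamma$ with $l\in I_X$. We claim that $l\in\mathcal A_\eta(P')$.

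The proof is by induction on the derivation. The case $\mathbf 0$ is impossible, and calls are covered by the assumption on $\eta$. Selecting $l$ puts it into $\mathcal A_\eta$. Selecting another label leaves $l$ pending and does not change its membership in any accumulator. Branches are treated arm by arm in the same way. Data prefixes and conditionals keep $l$ pending in all premises, and a parallel composition keeps it pending in one. A general recursion keeps $l$ pending and starts with $A_X=\emptyset$, so $\eta[X\mapsto\emptyset]$ satisfies the assumption. A bounded loop keeps $l$ pending in its continuation. This proves the claim.

Apply the claim to the body of a general recursion with $\eta=I[X\mapsto\emptyset]$, and to the continuation of a bounded loop with $\eta=I$. In both cases we get $I_X\subseteq\mathcal A_I(B_X)$. Monotonicity and induction from the outside in give $I_X\subseteq I_X^*$. Applying the claim with $\eta=I^*$ now gives (1) and (2).

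Conversely, assume (1) and (2). We show by induction that each subterm $P'$ is typable with invariants $I^*$ and pending set $\mathcal A_{I^*}(P')$, shrinking pending sets as needed. Selections and branches follow from (2). Data prefixes, conditionals, parallel compositions, $\mathbf 0$ and calls of bounded loops are immediate.

For a binder of $X$ with body $P''$, we need $I_X^*\subseteq\mathcal A_{I^*}(P'')$. For a general recursion this holds by monotonicity. For a bounded loop it holds because every leaf of $P''$ is a call of $X$. The continuation $Q$ of a bounded loop has $\mathcal A_{I^*}(Q)=I^*_X$.

It remains to show $I_X^*\subseteq A_X$ at a call of a general variable $X$. Note first that a subterm with an empty environment has $\mathcal A_{I^*}=\emptyset$. It contains no prefixes, and its free variables are bound at subterms with an empty environment, so this follows by induction from the outside in.

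Suppose that $l\in I^*_X$ is not selected on the syntactic path from the binder of $X$ to the call. This path enters no body of a bounded loop. The domain of the environment can only shrink along it, and is the same at both ends. So at each parallel composition on the path, the other component has an empty environment and contributes nothing.

Unfolding the definition of $I^*_X$ along the path therefore keeps $l$ in the value at every subterm. At the call that value is $\emptyset$, a contradiction. Hence $l\in A_X$. ∎

## 9. Conclusion and Future Work

We have turned the soundness theorem of [1] into an equivalence, removed its lock-freedom hypothesis, and extended it to delegation, session creation and more general responses. For static processes with data abstracted away, derivations are finite and the problem is PSPACE-complete. Section 7 shows that a complete system can be neither local, nor always small (unless NP = PSPACE), nor finite in the presence of session creation.

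Several questions remain.

- A plan for a process that creates unboundedly many sessions is infinite. Plans with renaming, and with a rule for splitting off independent groups of threads, might give finite derivations for useful classes of such processes.
- We allow delegation between threads, but not to or from the environment. That would need a notion of composition for plans.
- Lemma 5.1 relies on the absence of races. We do not know how far one schedule suffices when a thread may wait on several sessions at once, as in [6].
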